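\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.6cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{definition}{Definition}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\mathsf d}
\newcommand{\cL}{\mathcal L}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cN}{\mathcal N}
\newcommand{\pf}{\noindent{\bf Proof. }}
\newcommand{\fin}{\ $\Box$\vspace{7pt}}

\begin{document}

\title{Boundary Blow-up and Asymptotic Behavior of Threshold Solutions for a Heat Equation with Exponential Nonlinearity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}\noindent
We show that positive solutions of $\partial_tu=\Delta u+u^{1+4/n}e^{u^2}$ with zero Dirichlet condition can blow up on the boundary, and only there, in every dimension $n\ge3$. This happens in every domain of revolution with a boundary piece facing the axis, including star-shaped domains arbitrarily close to a convex one. The blow-up is of type II, and it occurs for the threshold solution of an open set of symmetric profiles. Outside a set of times of density zero, the maximum is asymptotic to an explicit multiple of $(T-t)^{-n/(n+2)}$, whereas the ODE rate is $|\log(T-t)|^{1/2}$. After the blow-up time the solution continues classically and decays.
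\end{abstract}

\section{Introduction}
Let $\Omega\subset\R^n$, $n\ge3$, be a smooth bounded domain. The subject of this paper is the problem
\begin{equation}\label{eq}
\left\{\begin{array}{ll}
\partial_tu=\Delta u+f(u),\quad&t>0,\ x\in\Omega,\\
u=0,&t>0,\ x\in\partial\Omega,\\
u(0,x)=u_0(x)\ge0,&x\in\Omega,
\end{array}\right.
\end{equation}
with a nonlinearity of Trudinger--Moser growth,
\begin{equation}\label{f}
f(u)=|u|^{m-1}u\,e^{u^2},\qquad 1<m<3 .
\end{equation}
Small data give decaying solutions and large data give blow-up. We ask what lies in between, how fast a solution can blow up, and whether it can do so on $\partial\Omega$, where it is required to vanish.

\medskip\noindent{\it The polynomial case.}
For $f(u)=u^p$, blow-up is of type I if it has the rate of the ODE $u'=f(u)$, and of type II otherwise. It is of type I for $p<(n+2)/(n-2)$ (see \cite{QS,MTZ}), and for radial solutions in a ball when $p$ lies between the Sobolev and Joseph--Lundgren exponents \cite{MM}. The study of solutions on the threshold between decay and blow-up goes back to \cite{NST}.

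Friedman and McLeod \cite{FM} proved that positive solutions in a {\it convex} domain do not blow up on the boundary, by a reflection argument which applies to general $f$. In arbitrary domains, type I boundary blow-up was recently excluded by Fujishima and Ishige \cite{FI} and by Torebek \cite{To}. In the opposite direction, del Pino, Musso and Wei \cite{DMW} took $n\ge7$, $p=(n+1)/(n-3)$ and a symmetric toroidal domain, and constructed by gluing a type II solution which concentrates on the innermost circle of the boundary. Theirs is the work closest to ours. Positive type II solutions with an interior singularity are constructed in \cite{DMWZ} for $p=3$, $n\ge5$. Both constructions use an Aubin--Talenti bubble in the transversal variables, and neither has a counterpart in $\R^3$.

\medskip\noindent{\it The exponential case.}
The growth $e^{u^2}$ is critical for data in the Orlicz space $\exp L^2$. For the Cauchy problem with $m=1+4/n$, the small solutions constructed by Ruf and Terraneo and by Ioku were described by Furioli, Kawakami, Ruf and Terraneo.

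\begin{proposition}[\cite{RT,I,FKRT}]
Let $\Omega=\R^n$ and $m=1+4/n$. If $u_0\ge0$ is small in $\exp L^2$, then there is a global solution, and $\|u(t)\|_{L^q}\le Ct^{-\frac n2(\frac12-\frac1q)}\|u_0\|_{\exp L^2}$ for $2\le q\le\infty$.
\end{proposition}

This value of $m$ belongs to the range \eqref{f} precisely when $n\ge3$. Much less is known about large solutions. In the plane there are non-uniqueness results for singular data \cite{IRT,IKNW}, and an analysis of concentration in infinite time for a constrained flow \cite{LRS}. Blow-up at the ODE rate for rapidly growing $f$ is studied in \cite{Ch,FII}. To our knowledge there was no example of boundary blow-up for \eqref{eq} with an exponential nonlinearity. Nor do we know an earlier positive type II solution in a bounded domain of $\R^3$ for a pure power or for \eqref{f}.

\medskip
We prove that both phenomena occur for \eqref{f} in every dimension $n\ge3$, and that they describe the threshold between decay and blow-up for an open set of symmetric profiles. As in \cite{DMW}, the solution concentrates on a thin ring which is driven to the boundary by its curvature. The proof, however, uses no approximate solution and no linearized operator. A shooting argument gives a solution whose energy stays near a critical level, and the rest is deduced from the energy identity. The main tool is a sharp relation between the height $\gamma$ of the ring and its distance $d$ from the boundary, $d^2\gamma^{m+1}\approx e^{(m-3)/2}$. The boundary repels the ring with a force of order $1/(\gamma^2d)$, and this tends to zero because $m<3$.

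Section 2 contains the statements and Section 3 the tools. Section 4 describes concentrated functions. The solution is selected in Section 5, and Sections 6--8 prove the three theorems in order.

We write $F(u)=\int_0^uf$, $a_\pm=\max\{\pm a,0\}$, and $\|\cdot\|_\infty$ for the maximum norm. The letters $C,c$ stand for positive constants which may change at each occurrence.

\section{Main results}
Write $x=(x',x_n)$ and $r=|x'|$. From now on $\Omega$ is invariant under $O(n-1)$ acting on $x'$. We identify invariant functions with functions on the meridian section $D\subset\{(r,x_n):r>0\}$. A point $Q\in\partial D$ with $r(Q)>0$ represents an $(n-2)$-sphere $\Gamma_Q\subset\partial\Omega$, which is a circle if $n=3$. With $\nu$ the inner unit normal of $D$, put
$$H(Q)=(n-2)\,\nu_r(Q)/r(Q).$$
Thus $H(Q)>0$ means that the boundary faces the axis at $Q$.

\begin{definition}
Let $X_+$ be the set of nonnegative invariant functions in $H^1_0(\Omega)\cap C_0(\overline\Omega)$. For $u_0\in X_+$, let $u$ be the classical solution of \eqref{eq} and $T$ its maximal existence time. If $T<\infty$, the blow-up set consists of the $x\in\overline\Omega$ such that $u(t_j,x_j)\to\infty$ for some $(t_j,x_j)\to(T,x)$.
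\end{definition}

The first result gives boundary blow-up.

\begin{theorem}\label{T1}
Let $n\ge3$, let $f$ be given by \eqref{f}, let $H(P)>0$, and let $\eps>0$. There is a nonempty relatively open cone $\mathcal U\subset X_+$ with the following property. For every $\varphi\in\mathcal U$ there is $\kappa^*>0$ such that the solution $u$ with $u_0=\kappa^*\varphi$ satisfies
$$T<\eps,\qquad\sup_{0<t<T}\|u(t)\|_{H^1(\Omega)}<\infty,$$
and its blow-up set is exactly $\Gamma_Q\subset\partial\Omega$, for some $Q$ with $|Q-P|<\eps$ and $H(Q)>0$.
\end{theorem}

The second one describes the singularity. Let $\xi(t)\in D$ be a maximum point of $u(t)$.

\begin{theorem}\label{T2}
Let $u$ be as in Theorem \ref{T1}. There is a set $\cN\subset(0,T)$ with $|\cN\cap(T-\tau,T)|=O(\tau^{1+c})$ such that, as $t\to T$ outside $\cN$,
\begin{equation}\label{rate}
\frac{{\rm dist}(\xi(t),\partial\Omega)}{T-t}\to H(Q),\qquad
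(T-t)^{\frac2{m+1}}\|u(t)\|_\infty\to e^{\frac{m-3}{2(m+1)}}H(Q)^{-\frac2{m+1}} .
\end{equation}
Moreover $\|u(t)\|_\infty^2\ge2|\log(T-t)|$ for all $t$ close to $T$.
\end{theorem}

The last one shows that $u$ is a threshold solution and that it survives the singularity. Put $J(u)=\int_\Omega(\frac12|\nabla u|^2-F(u))$.

\begin{theorem}\label{T3}
Let $u$ be as in Theorem \ref{T1}.
\begin{itemize}
\item[\rm(i)] As $t\to T$, $u(t)$ converges in $L^2$ to some $u_T\in X_+$, and
$$\lim_{t\to T}J(u(t))=J(u_T)+2\pi\,\mathcal H^{n-2}(\Gamma_Q).$$
The solution with data $u_T$ is global and tends to zero uniformly.
\item[\rm(ii)] The solution with data $\kappa\varphi$ is global and tends to zero if $0\le\kappa<\kappa^*$, and it blows up no later than $T$ if $\kappa>\kappa^*$.
\end{itemize}
\end{theorem}

\begin{remark}\rm
(i) For $m=1+4/n$ the rate in \eqref{rate} is $(T-t)^{-n/(n+2)}$. Solutions of the ODE satisfy $u^2\sim|\log(T-t)|$, so the blow-up is of type II.

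(ii) Points with $H>0$ exist on every solid torus and every spherical shell. They also appear when a flat face of a smooth convex body of revolution is dented slightly around the axis. Hence the conclusion of \cite{FM} fails in star-shaped domains which are $C^\infty$-close to a convex one. Unlike in \cite{DMW}, $\Gamma_Q$ need not be a geodesic of $\partial\Omega$ when it is a circle.

(iii) We do not know whether $\cN$ can be taken empty. Openness is asserted only within the symmetric class, and nothing is claimed for $m\notin(1,3)$.
\end{remark}

\section{Preliminaries}
From now on $x$, $dx$, $\nabla$ and $\Delta$ refer to the meridian plane, $B_s(x)$ is a disc, and $B_s=B_s(P)$. Integrals are over $D$ unless indicated, and functions vanishing on $\partial\Omega$ are extended by zero. With $\omega=(r/r(P))^{n-2}$ and $b=\nabla\log\omega$, the equation becomes
$$u_t=\cL u+f(u),\qquad\cL=\Delta+b\cdot\nabla .$$
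Put $\|v\|^2=\int v^2\omega\,dx$, and let $\dd$ be the distance from $\partial\Omega$. Fix $\sigma_0>0$ so small that, on $\overline{D\cap B_{4\sigma_0}}$, we have $r>0$, $\dd$ is smooth and $b\cdot\nabla\dd\ge H(P)/2$. Fix $\chi\in C_0^\infty(B_{2\sigma_0})$ with $0\le\chi\le1$ and $\chi=1$ on $B_{\sigma_0}$.

Let $e(u)=\frac12|\nabla u|^2-F(u)$, $E_w(u)=\int e(u)w\,dx$ and $E=E_\omega$. If $w/\omega$ is Lipschitz, solutions satisfy
\begin{equation}\label{en}
\frac d{dt}E_w(u)=-\int wu_t^2+\int u_t\,(wb-\nabla w)\cdot\nabla u .
\end{equation}
In particular $\frac d{dt}E=-\|u_t\|^2$. We shall also use the weight
$$w_1=\chi(1+\dd)+(1-\chi)\omega .$$
For a vector field $X$ supported in $B_{2\sigma_0}$ and $u$ vanishing on $\partial\Omega$, the Pohozaev identity reads
\begin{equation}\label{poh}
\int(\Delta u+f(u))X\cdot\nabla u=\int\big(e(u)\,{\rm div}X-DX(\nabla u,\nabla u)\big)-\frac12\int_{\partial D}|\nabla u|^2X\cdot\nu .
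\end{equation}
For $s>0$ we have $(m+1)F(s)\le sf(s)$, and integration by parts gives
\begin{equation}\label{F}
F(s)\le\frac{f(s)}{2s},\qquad\frac{2F(s)}{f(s)}=\frac1s-\frac{m-1}{2s^3}+O(s^{-5})\quad(s\to\infty).
\end{equation}
In particular $F\le f$. Besides the standard local theory \cite{QS}, we use the following facts.

\begin{itemize}
\item[$(P_1)$] (Moser \cite{Mo}) If $v\in H^1(\R^2)$ and $\int|\nabla v|^2\le4\pi$, then $\int_{\{v\ne0\}}e^{v^2}\le C|\{v\ne0\}|$. Also $e^{v^2}\in L^q_{loc}$ for every $v\in H^1(\R^2)$ and $q<\infty$.

\item[$(P_2)$] If $g$ is supported in $B_{\sigma_0}$, $0<t\le1$ and $q\ge1$, then
$$\|e^{t\cL}g\|_\infty\le Ct^{-1/q}\|g\|_{L^q(D)},\qquad\|e^{t\cL}g\|\le Ct^{-3/4}\int|g|\,\dd^{1/2}.$$
This follows by integrating over the orbit of $y$ the bound $Ct^{-n/2}\min\{1,\dd(y)/\sqrt t\}e^{-c|x-y|^2/t}$ for the Dirichlet heat kernel of $\Omega$ \cite{Z}.

\item[$(P_3)$] Let $G$ be the Green function of $-\Delta$ in a smooth simply connected domain lying between $D\cap B_{3\sigma_0}$ and $D\cap B_{4\sigma_0}$. By conformal mapping,
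$$0\le G(x,y)\le C\log\Big(1+\frac{\dd(y)}{|x-y|}\Big),\qquad|\nabla_xG|\le\frac{C\,\dd(y)}{|x-y|(\dd(y)+|x-y|)} .$$
Moreover $G=\frac1{2\pi}\log(\varrho(x,y)/|x-y|)$, where for $\xi$ near $P$ we have $\varrho(\xi,\xi)=2\dd(\xi)+O(\dd(\xi)^2)$, and $|\nabla\log\varrho|\le C/\dd(\xi)$ for $x,y\in B_{\dd(\xi)/2}(\xi)$.

\item[$(P_4)$] (Sobolev; Brezis--Wainger \cite{BW}) If $h$ is invariant and $\|h\|_{H^2(\Omega)}\le1$, then $\nabla h$ is bounded in $L^8(D\cap B_{2\sigma_0})$ and in $L^4(\partial D\cap B_{2\sigma_0})$, and $|h(x)-h(y)|\le C|x-y|\,|\log|x-y||^{1/2}$ on $\overline D\cap B_{2\sigma_0}$.

\item[$(P_5)$] (Chen--Li \cite{CL}) If $\Delta V=4e^{-2V}$ in $\R^2$, $\int e^{-2V}<\infty$ and $V\ge V(0)=0$, then $V=\log(1+|y|^2)$.
\end{itemize}

We close with a local bound for the potential energy. The use of Jensen's inequality in its proof is taken from Brezis and Merle \cite{BM}.

\begin{lemma}\label{Lloc}
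Let $u\ge0$ solve $-\Delta u=f(u)+g$ in $B_{4s}(y)$, and let $\ell\ge2$ satisfy $s^2\ell f(\ell)=1$. Put
$$\mu=s^{-1}\min_{A\ \rm affine}\|u-A\|_{L^2(B_{4s}(y))}+s\|g\|_{L^2(B_{4s}(y))}.$$
Then $\int_{B_s(y)\cap\{u>\ell\}}F(u)\le C\mu^2$.
\end{lemma}
\pf
Testing with a cutoff gives $M:=\int_{B_{3s}(y)}f(u)\le C\mu$. Let $c_1$ be a small constant. By \eqref{F} the set $\{u>c_1/\mu\}$ contributes at most $C\mu^2$, so we may assume $\mu<c_1/\ell$.

Let $A$ be the minimizer and $N(x)=\frac1{2\pi}\int_{B_{3s}(y)}\log\frac{6s}{|x-x'|}f(u(x'))\,dx'$. On $B_{2s}(y)$ we have $N\ge0$, and $|u-A-N|\le C\mu$ by interior estimates. Let $A^*=\sup_{B_s(y)}A$. Since $A\ge A^*$ on a subset of $B_{2s}(y)$ of area at least $s^2$,
$$f((A^*-C\mu)_+)\le s^{-2}M\le Cc_1f(\ell).$$
For small $c_1$ this gives $A^*-C\mu\le\ell-2/\ell$, hence $u\le\ell-1/\ell+N$ on $B_s(y)$. Where $\ell<u\le c_1/\mu$ we get
$$f(u)\le f(\ell)e^{4u(u-\ell)}\le f(\ell)\,e^{-4c_1/(\mu\ell)}e^{2\pi N/M}.$$
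By Jensen's inequality $\int_{B_s(y)}e^{2\pi N/M}\le Cs^2$. So this set contributes at most $C\ell^{-2}e^{-4c_1/(\mu\ell)}\le C\mu^2$.\fin

\section{Concentrated functions}
We use small parameters $\alpha,\theta,\eta,\sigma,t_0,\delta$, chosen in this order, each sufficiently small in terms of the preceding ones, and with $\theta<\eps$. Constants $C,c$ without a subscript depend only on $\Omega$, $P$ and $m$.

\begin{definition}
A function $u\in X_+\cap C^2(\overline\Omega)$ is {\rm concentrated} if
$$u\le\theta\ \mbox{ outside }B_\theta,\qquad\big|\|\nabla u\|^2-4\pi\big|\le\theta,\qquad\int F(u)\omega\le\theta .$$
For such $u$, with maximum point $\xi$, put
$$\gamma=u(\xi),\quad d=\dd(\xi),\quad L=\log\frac1d,\quad\Lambda=1+\|\cL u+f(u)\|,\quad z=\log(d^2\gamma^{m+1})+\frac{3-m}2 .$$
We call $u$ {\rm tame} if also $\gamma\ge\gamma_0$ and $\Lambda\le e^{\alpha\gamma^2}$, where $\gamma_0$ is large in terms of $\theta$. We call $u$ {\rm slow} if it is tame and $\Lambda\le d^{-\beta}$, where $\beta=\frac{m-1}{2(m+1)}\in(0,\frac14)$.
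\end{definition}

For tame $u$ define the scales $\lambda,\rho$ and the core $\cC$ by
$$\lambda^2\gamma f(\gamma)=4,\qquad\rho=e^{-\gamma^2/8},\qquad\cC=B_\rho(\xi)\cap\{u>\gamma/4\},$$
and put
$$f_1=f(u)1_{\cC},\qquad M=\int f_1,\qquad U=\chi\int G(\cdot,y)f_1(y)\,dy,\qquad h=u-U .$$
The rescaling by $\lambda$ is classical \cite{AS,Dr}, and expansions like \eqref{key} below are known for exact solutions of the planar elliptic equation \cite{MaMa,DT}. Here we must allow a very large residual and a maximum point close to the boundary.

\begin{proposition}\label{Pb}
Let $u$ be tame, and let $o(1)$ denote quantities which tend to zero as $\gamma\to\infty$. Then
\begin{gather}
L\le C\theta\gamma^2,\quad M=\frac{4\pi}\gamma\big(1+O(\gamma^{-2})\big),\quad\|f(u)-f_1\|\le C,\quad\int_\cC F(u)\le C\gamma^{-2},\label{a}\\
\|h\|_{H^2(\Omega)}\le C\Lambda,\quad\|\nabla h\|^2\le C\theta,\quad\|f(h)\|\le C,\label{b}\\
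|\gamma h(\xi)+z|\le Cd+o(1)(1+|z|),\label{key}\\
\|U\|+\big\||x-\xi|\nabla U\big\|\le\frac{Cd\sqrt L}\gamma,\qquad|\nabla U|\le\frac{Cd}{\gamma|x-\xi|(d+|x-\xi|)}\ \mbox{ off }B_{2\rho}(\xi).\label{U}
\end{gather}
For $w=\omega$ and $w=w_1$ we have $E_w(h)\ge0$ and
\begin{equation}\label{exp}
E_w(u)=2\pi w(\xi)(1-\gamma^{-2}z')+E_w(h)+O(\sqrt\theta\,d),\qquad|z'-z|\le C+|z|/2 .
\end{equation}
\end{proposition}
\pf
In $D\cap B_{3\sigma_0}$ we have $-\Delta u=f(u)+g$ with $\|g\|_{L^2}\le C\Lambda$. Also $\xi\in B_\theta$, and $\omega=1+O(\theta)$ on $B_{4\theta}$.

\smallskip\noindent{\it Step 1: the inner profile.}
First, $d/\lambda\to\infty$ as $\gamma\to\infty$. Otherwise consider $u(\xi+\lambda y)/\gamma$. These functions are bounded, and their gradients and Laplacians tend to zero in $L^2_{loc}$. A subsequence would converge locally uniformly up to the boundary to a constant equal to both $1$ and $0$.

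The function $V(y)=\gamma(\gamma-u(\xi+\lambda y))\ge0$ vanishes at $0$, and $\Delta V=4f(u)/f(\gamma)+o(1)$ in $L^2_{loc}$. By the Harnack inequality, subsequences converge locally uniformly to solutions of $\Delta V=4e^{-2V}$.

So the mean of $u$ on $\partial B_\lambda(\xi)$ is $\gamma-O(1/\gamma)$. Its mean on $\partial B_{2d}(\xi)$ is $O(1)$ by the Poincar\'e inequality. Therefore
$$2\pi(\gamma-C)^2\le(4\pi+C\theta)\log(2d/\lambda),$$
which gives $L\le C\theta\gamma^2$.

Let $\rho_0=e^{-2\alpha\gamma^2}<d$ and $\psi=\frac2\gamma\big(\log(\rho_0/\max\{|x-\xi|,\lambda\})\big)_+$. Then $\psi(\xi)=(1-4\alpha+o(1))\gamma$, $\int|\nabla\psi|^2=4\pi\psi(\xi)/\gamma$ and $\int g\psi=o(1)$. Hence
$$\int f(u)\psi=\int\nabla u\cdot\nabla\psi+o(1)\le4\pi+C\theta .$$
Thus $(P_5)$ applies, and $V\to\log(1+|y|^2)$. Fix $R$ so large that $\int_{B_{R\lambda}(\xi)}f(u)\psi\ge4\pi(1-5\alpha)$. Expanding the square, and using $\psi\ge\gamma/5$ on $B_\rho(\xi)$, we obtain
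\begin{equation}\label{neck}
\|\nabla(u-\psi)\|^2\le C\alpha,\qquad\int_{B_\rho(\xi)\setminus B_{R\lambda}(\xi)}f(u)\le C\alpha/\gamma,\qquad M\le C/\gamma .
\end{equation}

\noindent{\it Step 2: the outer region.}
Off $B_\rho(\xi)$ we have $\psi\le\gamma/4$, so $\psi^2\le\frac12(\log|x-\xi|)_-$. There, within $B_{2\theta}$,
$$f(u)^2\le Ce^{9u^2/4}\le Ce^{3\psi^2+9(u-\psi)^2}\le C|x-\xi|^{-3/2}e^{9(u-\psi)^2}.$$
This has bounded integral by H\"older's inequality, \eqref{neck}, and $(P_1)$ applied to a multiple of $(|u-\psi|-\theta)_+$. The integral of $f(u)^2$ over $B_\rho(\xi)\setminus\cC$ is at most $\pi\rho^2\gamma^{2m}e^{\gamma^2/8}\le C$. Hence $\|f(u)-f_1\|\le C$.

The bounds \eqref{U} follow from $(P_3)$ once we know that $\|\nabla U\|\le C$. This holds because $f_1\le f(\gamma)$ and $M\le C/\gamma$ give $U\le C\gamma$, so that $\int f_1U\le C$. Also
\begin{equation}\label{lapU}
-\Delta U=f_1+O(d/\gamma).
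\end{equation}
Thus $\|\cL h\|\le C\Lambda$, and $\|h\|_{H^2(\Omega)}\le C\Lambda$. By $(P_3)$ and $(P_4)$, for $x\in B_\rho(\xi)$,
\begin{equation}\label{rep}
u(x)=h(\xi)+\frac1{2\pi}\int\log\frac{\varrho(\xi,\xi)}{|x-x'|}\,f_1(x')\,dx'+O(e^{-c\gamma^2}).
\end{equation}

\noindent{\it Step 3: the neck.}
Let $\mu$ be the measure $\frac\gamma{4\pi}f_1\,dx$ in the variable $y$. Its density on the rescaled core is $f(u)/(\pi f(\gamma))\le e^{-5V/4}$. By \eqref{rep},
$$V(y)=2\int\log\frac{|y-y'|}{|y'|}\,d\mu(y')+o(1).$$
We have $\mu(\{|y|\le R\})\ge0.95$, and $\mu(\{|y|>R\})\le1/4$ by \eqref{neck}. So, for $2R\le S\le|y|\le2S$,
$$V(y)\ge1.9\log S-C_\alpha-W(y),\qquad W(y)=2\int_{|y'|>R}\log\Big(1+\frac{2S}{|y-y'|}\Big)d\mu(y').$$
Jensen's inequality gives $\int_{|y|\le2S}e^{2W}\le CS^2$. Since $(1+V)^2e^{-5V/4}\le Ce^{-1.2V}$, it follows that
$$\int_{S\le|y|\le2S}(1+V)^2d\mu\le C_\alpha S^{-1/4}.$$
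Locally $\mu$ converges to $\pi^{-1}(1+|y|^2)^{-2}dy$. Therefore
\begin{equation}\label{mom}
\int d\mu\to1,\qquad\int V\,d\mu\to1,\qquad\int\log|y|\,d\mu\to0,\qquad\int V^2d\mu\le C .
\end{equation}
As $u=\gamma-V/\gamma$, \eqref{F} now yields
\begin{equation}\label{FM}
2\int_\cC F(u)=\frac M\gamma\Big(1+\frac{(3-m)/2+o(1)}{\gamma^2}\Big).
\end{equation}

\noindent{\it Step 4: the mass.}
Use \eqref{poh} with $X=(x-\xi)\zeta$, where $\zeta$ is a radial cutoff between the radii $\sqrt\rho$ and $2\sqrt\rho$. The left side is $O(\Lambda\sqrt\rho)$. On the annulus, $\nabla u=-\frac M{2\pi}\frac{x-\xi}{|x-\xi|^2}$ up to an error $O(e^{-c\gamma^2})$ in $L^2$, by $(P_3)$ and $(P_4)$. So the gradient terms give $M^2/4\pi+O(e^{-c\gamma^2})$. By Step 2 the term with $F$ gives $-2\int_\cC F(u)+O(\sqrt\rho)$. With \eqref{FM},
$$\frac M{4\pi}=\frac1\gamma\Big(1+\frac{(3-m)/2+o(1)}{\gamma^2}\Big),$$
which completes \eqref{a}. Now take $x=\xi$ in \eqref{rep}. By \eqref{mom} and the definition of $\lambda$,
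$$\gamma=h(\xi)+\frac M{4\pi}\big(\gamma^2+\log(d^2\gamma^{m+1})+O(d)+o(1)\big).$$
The last two formulas give \eqref{key}.

\smallskip\noindent{\it Step 5: the energy.}
We have $|\nabla u|^2-|\nabla h|^2=\nabla U\cdot\nabla(u+h)$. By \eqref{U}, \eqref{lapU} and $\sqrt L/\gamma\le C\sqrt\theta$,
$$\int w\big(|\nabla u|^2-|\nabla h|^2\big)=w(\xi)\int f_1(u+h)+O(\sqrt\theta\,d).$$
Here $\int f_1(u+h)=M\gamma+Mh(\xi)+O(\gamma^{-2})=4\pi(1-\gamma^{-2}z')$, with $z'$ as in \eqref{exp}. Since $z'\le C\log\gamma$, the choice $w=\omega$ gives $\|\nabla h\|^2\le C\theta$.

As $|h|\le1$ outside $B_{2\theta}$, $(P_1)$ and the Sobolev inequality give $\|f(h)\|\le C$ and $\int F(h)\omega\le C\|\nabla h\|^{2+c}$. Hence $E_w(h)\ge0$. Finally $|F(u)-F(h)|\le(f(u)+|f(h)|)U$. Using this off $\cC$, we get
$$\int|F(u)-F(h)|\,w\le C(\gamma^{-2}+\|U\|).$$
This proves \eqref{exp}.\fin

Note that by $(P_4)$ and \eqref{b},
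\begin{equation}\label{hxi}
|h(\xi)|\le C\Lambda d\sqrt L .
\end{equation}
For slow functions we can identify the height and the force acting on the ring.

\begin{lemma}\label{Ls}
Consider slow functions with $d\to0$. Then $z\to0$ and $\int|\nabla U|^2\to4\pi$. Moreover:
\begin{itemize}
\item[\rm(i)] For fixed smooth fields $X,Y$ supported in $B_{2\sigma_0}$,
\begin{gather}
\int(X\cdot\nabla u)(Y\cdot\nabla u)=2\pi(X\cdot Y)(\xi)+o(1)+O(\sqrt\theta),\notag\\
\int(\cL u+f(u))X\cdot\nabla u=2\pi(b\cdot X)(\xi)+o(1)+O(\sqrt\theta\,\Lambda).\label{force}
\end{gather}
\item[\rm(ii)] Let $Q\in\partial D$, $|\xi-Q|\le\ell/4$ and $\Lambda^4\ell\to0$. Let $X$ be supported in $B_{2\ell}(Q)$ and bounded in $C^2(B_\ell(Q))$, with $|X|+\ell|DX|\le C$. Then \eqref{force} holds without the last term.
\end{itemize}
\end{lemma}
\pf
By \eqref{a}, $\gamma\to\infty$. If $\gamma\le d^{-1+3\beta/2}$, then $\gamma h(\xi)\to0$ by \eqref{hxi}, and $z\to0$ by \eqref{key}.

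Otherwise put $s=\frac12\gamma^{-1/(1-3\beta/2)}<d/2$ and take $|x-\xi|=s$. By $(P_4)$, $\gamma|h(x)-h(\xi)|\to0$. So $(P_3)$ and \eqref{key} give
$$0\le\gamma u(x)=-z+2\log\frac ds+o(\log\gamma)=\Big(\frac2{1-3\beta/2}-(m+1)+o(1)\Big)\log\gamma .$$
This is impossible, because $m+1=2/(1-2\beta)$. Thus $z\to0$.

Let $\Psi=\frac2\gamma\big(\log(d/\max\{|x-\xi|,\lambda\})\big)_+$. By \eqref{lapU}, \eqref{mom} and $z\to0$, each of $\int|\nabla U|^2$, $\int\nabla U\cdot\nabla\Psi$ and $\int|\nabla\Psi|^2$ tends to $4\pi$. So $\|\nabla(U-\Psi)\|\to0$. Since $\Psi$ is radial about $\xi$, it follows that $\int A(\nabla U,\nabla U)=2\pi\,{\rm tr}A(\xi)+o(1)$ for uniformly bounded Lipschitz matrix fields $A$. Also, by \eqref{U} and $m<3$,
\begin{equation}\label{rep0}
\int_{\partial D}|\nabla U|^2\le\frac C{\gamma^2d}\le Cd^{\frac4{m+1}-1}\to0 .
\end{equation}
Now (i) follows from \eqref{poh}. Indeed $\frac12({\rm div}X)I-DX$ is trace free, $\|\nabla h\|^2+\int F(u)\omega\le C\theta$, and $\int_{\partial D\cap B_{2\sigma_0}}|\nabla h|^2\le C\sqrt\theta\,\Lambda$ by the trace inequality.

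For (ii), $(P_4)$ gives
$$\ell^{-1}\int_{B_{2\ell}(Q)}|\nabla h|^2+\int_{\partial D\cap B_{2\ell}(Q)}|\nabla h|^2\le C\Lambda^2\ell^{1/2}\to0,$$
and $\int_{B_{2\ell}(Q)}F(u)\to0$ by \eqref{a}. On the annulus $B_{2\ell}(Q)\setminus B_\ell(Q)$ the function $u$ is bounded, so the integral of $\ell^{-1}(|\nabla U|^2+F(u))$ there is at most $C/(\gamma^2d)+C\ell\to0$. All the error terms in \eqref{poh} are therefore $o(1)$.\fin

The next lemma will be used to show that $\gamma$ is large. Put $K=c_0/\theta$, with $c_0$ a small constant.

\begin{lemma}\label{Lh}
Fix a nonnegative invariant $v\in H^1_0(\Omega)$, and let $\tau>0$ be small in terms of $v$ and $\theta$. If $u$ is concentrated, $\|u-v\|^2\le9\tau$ and $\gamma^2\le K\log(1/\tau)$, then $\|(1+u)f(u)\|_{L^{1+\theta}(D)}\le C_{\theta,v}$.
\end{lemma}
\pf
The function $\phi=(u-v-1)_+$ vanishes outside a subset of $B_\theta$ of measure at most $C\tau$. Hence $\int|\nabla\phi|^2\le4\pi+C\theta$ for small $\tau$. By $(P_1)$ and $\phi\le\gamma$,
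$$\int_{\{\phi>0\}}e^{(1+5\theta)\phi^2}\le C\tau e^{C\theta\gamma^2}\le C .$$
Since $(1+2\theta)u^2\le(1+3\theta)\phi^2+C_\theta(v+1)^2$, H\"older's inequality concludes the proof.\fin

\section{Threshold initial data}
Put $\kappa_\pm=\sqrt{1\pm\eta}$ and $E_-=2\pi(1-\eta)$. Let $\mathcal U$ consist of the positive multiples of those $\varphi\in X_+$ which satisfy $\|\nabla\varphi\|^2=4\pi$ and
\begin{equation}\label{adm}
\begin{gathered}
\|\varphi\|<\delta,\qquad\sup_{D\setminus B_{\sigma/4}}\varphi<\delta,\qquad\int_{D\setminus B_{\sigma/4}}|\nabla\varphi|^2\omega<\delta,\\
E(\kappa_+\varphi)<0,\qquad\max_{\kappa_-\le\kappa\le\kappa_+}E_{w_1}(\kappa\varphi)<2\pi+\delta .
\end{gathered}
\end{equation}
This is a relatively open cone. To see that it is nonempty, take a disc $B_s(y)\subset D\cap B_{\sigma/4}$ on which $\omega$ and $w_1$ differ from $1$ by less than $\delta/100$. Let $\varphi$ be the normalized multiple of the Moser function $\big(\log(s/\max\{|x-y|,s'\})\big)_+$, and let $s'\to0$. Then $\|\varphi\|\to0$, and $\int F(\kappa\varphi)\to\infty$ uniformly for $\kappa^2\ge1+\delta/10$. For smaller $\kappa$, the gradient term of $E_{w_1}(\kappa\varphi)$ is already below $2\pi+\delta$.

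Fix $\varphi$ satisfying \eqref{adm}. For $\kappa\in[\kappa_-,\kappa_+]$ let $u_\kappa$ be the solution with data $\kappa\varphi$, and $T_\kappa$ its existence time.

\begin{lemma}\label{Lout}
Let $u=u_\kappa$, $t_1<\min\{T_\kappa,t_0\}$ and $E(u(t_1))\ge E_-$. Then, for $0\le t\le t_1$, we have $u(t)\le\theta$ outside $B_\sigma$, and
\begin{equation}\label{basic}
\int_0^{t_1}\|u_t\|^2dt\le4\pi\eta,\qquad\|u(t)\|\le3\sqrt{t_0},\qquad\int_0^{t_1}\|\nabla u\|^2dt\le Ct_0 .
\end{equation}
\end{lemma}
\pf
The first two bounds follow from $E(\kappa\varphi)\le2\pi(1+\eta)$. The third follows, as in \cite{CaL}, from
$$\tfrac{m-1}2\|\nabla u\|^2\le(m+1)E(u)+\|u\|\|u_t\| .$$
Choose $s\in(\sigma/4,\sigma/2)$ with $\int_0^{t_1}\int_{\partial B_s}|u_t||\nabla u|\le C_\sigma\sqrt{t_0}$, and put $D'=D\setminus B_s$. The energy identity on $D'$ gives $\int_{D'}e(u(t))\omega\le\delta+C_\sigma\sqrt{t_0}$.

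Suppose that up to some time
\begin{equation}\label{boot}
\int_{D'}|\nabla u|^2\omega\le1,\qquad u\le\theta\ \mbox{ outside }B_\sigma .
\end{equation}
Extend $(u-\theta)_+$ from the complement of $B_s$ into $B_s$ by inversion. The extension has Dirichlet integral at most $4$, so $\|f(u)\|_{L^2(D')}\le C$ by $(P_1)$. Hence $\int_{D'}F(u)\omega\le C\|u\|$, and the first bound in \eqref{boot} improves to $1/2$.

Next let $\zeta$ be a cutoff equal to $0$ on $B_{\sigma/2}$ and to $1$ outside $B_\sigma$. Then $(\partial_t-\cL)(\zeta u)$ is bounded outside $B_\sigma$, and bounded by $C_\sigma$ in $L^2(B_\sigma)$. By $(P_2)$, $\zeta u\le2\delta+C_\sigma\sqrt{t_0}\le\theta/2$. By continuity \eqref{boot} holds on $[0,t_1]$.\fin

We select the solution by a shooting argument of Wa\.zewski type.

\begin{lemma}\label{Lshoot}
There is $\kappa^*\in(\kappa_-,\kappa_+)$ such that $E(u_{\kappa^*}(t))\ge E_-$ for all $t<\min\{T_{\kappa^*},t_0\}$.
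\end{lemma}
\pf
Otherwise $t_\kappa=\inf\{t:E(u_\kappa(t))<E_-\}$ is less than $\min\{T_\kappa,t_0\}$ for every $\kappa$. It is continuous in $\kappa$, since a solution whose energy is constant on an interval is stationary from then on. Moreover $t_{\kappa_\pm}=0$. Hence, for some $\kappa$, the function $v=u_\kappa(t_\kappa)$ has $\|\nabla v\|^2=4\pi(1-\eta/2)$. Since $E(v)\le E_-$, we get $\int F(v)\omega\ge\pi\eta$.

On the other hand $v\le\theta$ outside $B_\sigma$ and $\|v\|\le3\sqrt{t_0}$, by Lemma \ref{Lout}, or by \eqref{adm} if $t_\kappa=0$. Thus $\int|\nabla(v-\theta)_+|^2\le4\pi(1-\eta/4)$. By $(P_1)$, $F(v)$ is bounded by $C_\eta$ in $L^{1+\eta/8}$. For small $t_0$ this forces $\int F(v)\omega<\pi\eta$, a contradiction.\fin

From now on $u=u_{\kappa^*}$ and $T=T_{\kappa^*}$. The energy is a difference of two positive terms, and we need to control each of them at every time.

\begin{lemma}\label{Lall}
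The function $u(t)$ is concentrated for all $0<t<\min\{T,t_0\}$.
\end{lemma}
\pf
Fix $t$, put $v=u(t)$ and $p=vf(v)$, and let $R$ be large. We show that
\begin{equation}\label{goal}
\int F(v)\omega\le\frac C{\log R}\|\nabla v\|^2+C_R(\eta+t_0).
\end{equation}
Since $\|\nabla v\|^2=2E(v)+2\int F(v)\omega$ and $|E(v)-2\pi|\le2\pi\eta$, the lemma follows by choosing $R$ in terms of $\theta$.

By \eqref{F}, for $a\ge2$ and $a'\ge0$,
\begin{equation}\label{fr}
F(a)\le CF(a')1_{\{a'\ge a-1/a\}}+af(a)(a-a')^2 .
\end{equation}
The set $\{v\le R\}$ contributes at most $C_R\|v\|^2$ to \eqref{goal}. We split $\{v>R\}\subset B_\sigma$ into three parts.

Where $p\le R^2/t$, use \eqref{fr} with $a'=u_0$. Since $\int F(u_0)\omega\le4\pi\eta$ and $\|v-u_0\|^2\le4\pi\eta t$, this part contributes at most $C_R\eta$.

Where $p\le25R^2/\dd^2$, we have $F(v)\le CR^{-2}v^2/\dd^2$. By Hardy's inequality this part contributes at most $CR^{-2}\|\nabla v\|^2$.

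Let $S$ be the remaining part, and define $\ell(\tau)$ by $\tau\ell f(\ell)=1$. If $x\in S$ and $R/p\le\tau\le R^2/p$, then $\tau<t$, $5\sqrt\tau<\dd(x)$ and $v-1/v>\ell(\tau)$. Integrate \eqref{fr}, with $a'=u(t-\tau)$, against $d\tau/\tau$:
$$\log R\int_SF(v)\le C\int_0^tI(\tau)\frac{d\tau}\tau+CR^2\int_0^t\|v-u(t-\tau)\|^2\frac{d\tau}{\tau^2}.$$
Here $I(\tau)$ is the integral of $F(u(t-\tau))$ over $B_\sigma\cap\{\dd>5\sqrt\tau,\ u(t-\tau)>\ell(\tau)\}$. By Hardy's inequality in time, the last integral is at most $4\int_0^t\|u_t\|^2\le C\eta$.

Apply Lemma \ref{Lloc} with $s=\sqrt\tau$ and $g=b\cdot\nabla u-u_t$, and average over the centers $y$. Splitting $\chi v$ at frequency $1/s$, we have
$$\int_{\R^2}\min_A\|\chi v-A\|^2_{L^2(B_{4s}(y))}dy\le Cs^2\int_{\R^2}\min\{1,s|k|\}^4|\widehat{\chi v}(k)|^2dk .$$
Therefore
$$I(\tau)\le\frac C\tau\int_{\R^2}\min\{1,\tau|k|^2\}^2|\widehat{\chi v}|^2dk+\frac C\tau\|v-u(t-\tau)\|^2+C\tau\big(\|u_t\|^2+\|\nabla u\|^2\big)(t-\tau).$$
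By \eqref{basic}, $\int_0^tI(\tau)\,d\tau/\tau\le C(\|\nabla v\|^2+\eta+t_0)$. This proves \eqref{goal}.\fin

\section{Blow-up on the boundary}
The quantities of Section 4 now depend on $t$, and $\Lambda=1+\|u_t\|$. We choose $\xi(t)$ measurably.

\begin{lemma}\label{LT}
We have $T<t_0$.
\end{lemma}
\pf
Suppose $T\ge t_0$. We first claim that $u(t)$ is tame whenever $0<t<t_0$ and $\|u_t\|^2\le8\pi\eta/t_0$. Since $K\alpha\ge4$, it suffices to show that $\gamma^2>K\log(1/t_0)$. If this failed, Lemma \ref{Lh} with $v=0$ and \eqref{basic} would give $\int uf(u)\omega\le1$. Then
$$\|\nabla u\|^2=\int uf(u)\omega-\int uu_t\,\omega\le1+C\sqrt\eta,$$
contrary to Lemma \ref{Lall}.

Next we show that $\frac d{dt}E_{w_1}(u)\le-c$. By \eqref{en} this holds if $\|u_t\|$ exceeds a constant $C_1$. If $\|u_t\|\le C_1$, then $u(t)$ is slow, because $d\le\sigma$. In \eqref{en} we use
$$-u_t^2\le-2u_t\,\chi b\cdot\nabla u+(\chi b\cdot\nabla u)^2$$
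and apply Lemma \ref{Ls}(i). The terms containing $w_1|b|^2$ cancel, and
$$\frac d{dt}E_{w_1}(u)\le-2\pi(b\cdot\nabla\dd)(\xi)+C\sqrt\theta\le-H(P).$$
By \eqref{adm}, therefore, $E_{w_1}(u(t))\le2\pi+\delta-ct<2\pi$ on $[t_0/2,t_0)$.

By \eqref{basic} and the claim, $u(t)$ is tame at some time in this interval. At that time
$$\gamma^{-2}z'\le Cd^{\frac4{m+1}}e^{-\frac{2z}{m+1}}(z+C)_+\le Cd^{\frac4{m+1}} .$$
As $m<3$, \eqref{exp} gives $E_{w_1}(u)\ge2\pi(1+d)-Cd^{4/(m+1)}-C\sqrt\theta\,d\ge2\pi$. This is a contradiction.\fin

By \eqref{basic} and Lemma \ref{Lall}, $u(t)$ converges in $L^2$ to some $u_T\in H^1_0(\Omega)$. In what follows $\tau=T-t$ is small, and
$$\cD(\tau)=\tau+\int_{T-\tau}^T\|u_t\|^2dt'.$$
Constants may now depend on $u$, except in bounds by a power of $\theta$.

\begin{lemma}\label{Lc}
For all small $\tau$ we have $\gamma^2\ge\frac K2\log(1/\tau)$. In particular $u(t)$ is tame at all times with $\Lambda\le\tau^{-2}$, which we call {\rm regular}. There is $Q\in\overline{D\cap B_\sigma}$ such that, at regular times,
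\begin{equation}\label{cen}
|\xi(t)-Q|\le C\sqrt{\tau\cD(\tau)} .
\end{equation}
\end{lemma}
\pf
Suppose that $\gamma(t)^2<\frac K2\log(1/\tau)$. For $t'\in[t,T)$ we have $\|u(t')-u_T\|^2\le\tau$. As long as $\gamma(t')^2\le K\log(1/\tau)$, Lemma \ref{Lh} with $v=u_T$ bounds $f(u(t'))$ in $L^{1+\theta}$. Then $(P_2)$ gives $\gamma(t')\le\gamma(t)+C$, with $C$ independent of $\tau$. For small $\tau$, continuity shows that $u$ is bounded up to $T$, which is false.

At a regular time, \eqref{b} and \eqref{U} now show that the Dirichlet integral of $u$ outside $B_\tau(\xi)$ is at most $C\theta+C/K\le C\theta$. Let $t<t'$ be regular, and suppose that $\ell=|\xi(t)-\xi(t')|\ge8\tau$. Let $w=\omega\zeta$, where $\zeta$ is a cutoff between the radii $\ell/4$ and $\ell/2$ about $\xi(t)$. Then $E_w(u(t))\ge\pi$ and $E_w(u(t'))\le1$. By \eqref{en},
$$2\le4\pi\eta+\frac C\ell\int_t^T\|u_t\|\,dt'.$$
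So in all cases $\ell\le C\sqrt{\tau\cD(\tau)}$, and \eqref{cen} follows.\fin

\begin{lemma}\label{Lbd}
The point $Q$ lies on $\partial D$.
\end{lemma}
\pf
Suppose $Q\in D$. Let $\zeta\in C_0^\infty(D\cap B_{\sigma_0})$ be a cutoff equal to $1$ near $Q$, and put
$$k_\tau(x)=\frac1{4\pi\tau}e^{-|x-Q|^2/4\tau},\qquad v=\int\zeta u\,k_\tau,\qquad s=\log\frac1\tau .$$
Since $u\ge e^{t\cL}u_0$, we have $v\ge c$. By Jensen's inequality and $(P_1)$, $v\le C\sqrt s$. The equation gives
$$\frac{dv}{dt}\ge\int\zeta f(u)k_\tau-C\tau^{-1/2}.$$
So $\tilde v=v-2C\sqrt\tau$ is nondecreasing. At regular times the core lies within $o(\sqrt\tau)$ of $Q$, and \eqref{a} gives
$$\frac{d\tilde v}{ds}\ge\frac{1-o(1)}\gamma .$$
At these times $z\to+\infty$, so $h(\xi)\le0$ by \eqref{key}. Writing $u=U+h$ and using $(P_3)$ and $(P_4)$, we get
$$v\le(1+o(1))\frac s\gamma+C\Lambda\sqrt{\tau s}.$$
Hence, for a small $c_1>0$, we have $\frac d{ds}\log\tilde v\ge\frac3{4s}$ whenever $s$ is large and $\Lambda^2\tau s\le c_1$. The remaining values of $s$ have finite measure for $ds/s$, because $\int\Lambda^2\tau\,ds=\int\Lambda^2dt<\infty$. Thus $\tilde v\ge cs^{3/4}$, a contradiction.\fin

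\noindent{\bf Proof of Theorem \ref{T1}.}
By Lemmas \ref{Lall}--\ref{Lbd}, it remains to exclude blow-up points $Q'\ne Q$ in $\overline{B_\sigma}$. Let $\zeta$ be a cutoff equal to $1$ near $Q'$ and to $0$ near $Q$. By \eqref{en}, $E_{\omega\zeta}(u(t))$ has a limit as $t\to T$. Along regular times, \eqref{b} and \eqref{U} show that this limit is at most $C\theta$. Since $\int F(u)\omega\le\theta$, we get $\int\zeta|\nabla u|^2\omega\le C\theta$ for all $t$ near $T$.

Now $(P_1)$, applied to a cutoff of $u-u_T$ and to $u_T$, bounds $f(u(t))$ in $L^2$ near $Q'$. By $(P_2)$, as in Lemma \ref{Lout}, $u$ is bounded near $Q'$.\fin

\section{Asymptotic behavior}
So far we know only that $d=o(\sqrt\tau)$. To show that $u(t)$ is slow at most times, we bound the energy still to be dissipated in terms of the residual. The idea is familiar from the harmonic map flow \cite{Tp}.

\begin{lemma}\label{LD}
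For every $\epsilon>0$ we have $\cD(\tau)\le C_\epsilon\tau^{1-\epsilon}$.
\end{lemma}
\pf
{\it Step 1.} At regular times,
\begin{equation}\label{gam}
\gamma^{-2}L\le C(d+\Lambda^2d^2).
\end{equation}
Indeed, if $\gamma^{-2}L>d$, then $z\le-cL$ because $m<3$. In that case \eqref{key} and \eqref{hxi} give $L\le C\gamma\Lambda d\sqrt L$.

Along regular times $h\to u_T$ in $L^2$ and weakly in $H^1$. By \eqref{b}, $f(u_T)\in L^2$ and $\int F(h)\omega\to\int F(u_T)\omega$. So \eqref{exp} yields
$$\lim_{t\to T}E(u(t))\ge2\pi\omega(Q)+E(u_T).$$
The convexity of the Dirichlet integral and of $F$ gives
$$E(h)-E(u_T)\le-\int(\cL h+f(u_T))(h-u_T)\,\omega\le C\Lambda\big(\|u-u_T\|+\|U\|\big).$$
Insert this in \eqref{exp}, and use $z_-\le2L$, \eqref{U} and \eqref{gam}. At regular times we obtain
\begin{equation}\label{loj}
\int_t^T\|u_t\|^2dt'\le C\big(|\xi-Q|+\Lambda^2d^2+\Lambda\|u(t)-u_T\|\big).
\end{equation}

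\noindent{\it Step 2.} We estimate $u(t)-u_T$ by Duhamel's formula. Put $f_a=f_1$ at regular times, $f_a=f(u)1_{B_\sigma}$ at the other times near $T$, and $f_a=0$ earlier. Then $f(u)-f_a$ is bounded in $L^2$. Together with the initial data it contributes $O(\tau\log(1/\tau))$ to $\|u(t)-u_T\|$.

Let $p=\int f_a\dd^{1/2}$. At regular times $p\le C(d+\Lambda d^{3/2})$ by \eqref{gam}. At the other times $p\le C+C\int uf(u)\omega\le C\Lambda\le C\tau^2\Lambda^2$. By \eqref{cen} and $\tau\le\cD(\tau)\le C$,
$$\int_{T-\tau}^Tp\,dt'\le C\big(\tau^{3/2}\cD^{1/2}+(\tau\cD)^{5/4}+\tau^2\cD\big)\le C\tau^{5/4}\cD(\tau)^{3/4}.$$
By $(P_2)$ and the spectral theorem,
$$\|e^{s\cL}f_a\|\le Cs^{-3/4}p,\qquad\|(e^{\tau\cL}-1)e^{s\cL}f_a\|\le C\tau s^{-7/4}p .$$
Use the first bound for sources within time $8\tau$ of $T$ and the second for earlier ones, and sum over dyadic intervals. With $\cD$ extended as a constant for $\tau\ge T$, this gives
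$$\frac1\tau\int_{T-2\tau}^{T-\tau}\|u(t')-u_T\|\,dt'\le C\sqrt\tau\,\Sigma,\qquad\Sigma=\sqrt\tau\log\frac1\tau+\sum_{j\ge1}2^{-j/2}\cD(2^j\tau)^{3/4}.$$

\noindent{\it Step 3.} Choose a time in $[T-2\tau,T-\tau]$ at which $\Lambda^2\le C\cD(2\tau)/\tau$ and $\|u-u_T\|\le C\sqrt\tau\,\Sigma$. It is regular, so \eqref{loj} and \eqref{cen} give
$$\cD(\tau)\le C\cD(2\tau)^{1/2}\Sigma .$$
Put $y=\cD^{1/2}$ and recall that $\cD(\tau)\to0$ as $\tau\to0$. For every $\epsilon'>0$ we deduce that
$$y(\tau)\le C_{\epsilon'}\sqrt\tau\log\frac1\tau+\epsilon'\sum_{j\ge1}2^{-j/2}y(2^j\tau).$$
Take $\epsilon'$ with $\epsilon'\sum_{j\ge1}2^{-j\epsilon/2}\le1/2$. Induction over dyadic $\tau$ gives $y(\tau)\le C_\epsilon\tau^{(1-\epsilon)/2}$.\fin

\noindent{\bf Proof of Theorem \ref{T2}.}
The last assertion is contained in Lemma \ref{Lc}. Let $\cN=\{t:\Lambda>(T-t)^{-\beta/2}\}$ and take $\epsilon=\beta/4$. By Lemma \ref{LD},
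\begin{equation}\label{N}
|\cN\cap(T-\tau,T)|\le\int_{\cN\cap(T-\tau,T)}\Lambda\,dt'\le C\tau^{1+\beta/4}.
\end{equation}
For $t\notin\cN$ near $T$ we have $d\le|\xi-Q|\le C\tau^{1-\epsilon}$, so $u(t)$ is slow.

Fix such a $t$. Put $\ell=\tau^{3/4}$ and $w=\zeta\dd$, where $\zeta$ is a cutoff between the radii $\ell$ and $2\ell$ about $Q$. Consider the times in $[t,T-\tau/4]\setminus\cN$. At these times $\Lambda^4\ell\to0$. By \eqref{U}, Lemma \ref{Ls}, $(P_4)$ and \eqref{a},
$$\int w|\nabla U|^2=(4\pi+o(1))d,\qquad\int w|\nabla h|^2\le C\Lambda^2\ell^{5/2},\qquad\int wF(u)\le C(d\gamma^{-2}+\ell^2).$$
Hence
$$E_w(u)=(2\pi+o(1))d+o(\tau).$$
At the same times Lemma \ref{Ls}(ii) applies to $X=wb-\nabla w$, and shows that the last term of \eqref{en} equals $-2\pi H(Q)+o(1)$. By \eqref{N} the time integral of this term over $\cN\cap(t,T)$ is $o(\tau)$. The other term of \eqref{en} contributes $O(\ell\cD(\tau))=o(\tau)$.

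By \eqref{N} there is $t'\notin\cN$ with $\tau/4\le T-t'\le\tau/2$. Integrating \eqref{en} from $t$ to $t'$, we get
$$(1+o(1))d(t)-(1+o(1))d(t')=H(Q)(t'-t)+o(\tau).$$
So $q(t)=|d(t)/(T-t)-H(Q)|$ satisfies $q(t)\le\frac23q(t')+o(1)$. Also $q(t)\le C\tau^{-\epsilon}$, and $\frac23\,4^\epsilon<1$. Iteration therefore gives $q\to0$, which is the first limit in \eqref{rate}. By Lemma \ref{Ls}, $z\to0$, that is, $d^2\gamma^{m+1}\to e^{(m-3)/2}$. This gives the second limit.\fin

\section{Continuation}
\noindent{\bf Proof of Theorem \ref{T3}.}
(i) Take $t_j\notin\cN$ with $T-t_j$ comparable to $2^{-j}$. By Lemma \ref{LD}, \eqref{U} and \eqref{b},
$$\|h(t_j)-u_T\|\le C2^{-j(1-\epsilon)},\qquad\|h(t_j)\|_{H^2(\Omega)}\le C2^{j\beta/2}.$$
By interpolation $h(t_j)$ converges to $u_T$ in $H^1$, and uniformly on $\overline D\cap B_{\sigma_0}$. Away from $Q$, $u_T$ is continuous by parabolic regularity. So $u_T\in X_+$. Passing to the limit in \eqref{exp} gives $E(u(t))\to E(u_T)+2\pi\omega(Q)$, which is the stated identity for $J$.

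We have $\|\nabla u_T\|^2\le C\theta$, and $u_T\le\theta$ outside $B_\sigma$. By $(P_1)$ and the Sobolev inequality, $\|f(2u_T)\|_{L^2(B_\sigma)}\le C\theta^{m/2}$. Let $v$ be the solution with data $u_T$. As long as $t\le1$ and $v\le e^{t\cL}u_T+\sqrt\theta$, Jensen's inequality gives
$$f(v)\le e^{t\cL}f(2u_T)+f(2\sqrt\theta).$$
Then, by $(P_2)$,
$$v-e^{t\cL}u_T\le t\,e^{t\cL}f(2u_T)+f(2\sqrt\theta)\le C\theta^{m/2}\le\tfrac12\sqrt\theta .$$
So $v$ exists on $[0,1]$ and $\|v(1)\|_\infty\le C\sqrt\theta$. Since $f'(0)=0$, zero is asymptotically stable. Hence $v$ is global and tends to zero.

(ii) For $\kappa>\kappa^*$ the claim follows by comparison. For $0<\kappa<\kappa^*$ we use the concave truncation of \cite{BCMR}. Put $a=\kappa/\kappa^*$, and let $A\ge\|u_0\|_\infty$. Define $\Phi\in C^1$ by
$$\Phi(s)=as\quad(s\le A),\qquad\Phi'(s)=af(A)/f(s)\quad(s\ge A).$$
Then $\Phi$ is concave and $\Phi(s)\le\min\{s,aA+1/A\}$. For large $A$ we have $af(A)\ge f(aA+1/A)$, and therefore $\Phi'f\ge f(\Phi)$ on $[0,\infty)$. Thus $\Phi(u)$ is a bounded supersolution on $(0,T)$ with initial value $\kappa\varphi$. The solution with data $\kappa\varphi$ therefore exists beyond $T$ and lies below $u_T$ at time $T$. By (i) it is global and tends to zero.\fin

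\end{document}
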